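\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\hs}{\mathrm{HS}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\Hs}{H_{\mathrm{sub}}}
\newcommand{\Hi}{H_{\mathrm{inv}}}

\title{A sharp horizon for phylogeny reconstruction from rearranged genomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study phylogeny estimation from complete, unannotated genomes that evolve by substitutions, with a reversible rate matrix $Q$, and by random inversions, which create breakpoints at rate $\rho>0$ per site. Let $d^*$ solve $\operatorname{tr}e^{2d^*Q}=e^{2\rho d^*}$. As the genome length tends to infinity, we show that trees of diameter at most $D$ can be consistently estimated if and only if $D\le d^*$. The negative half applies to every method, whether or not it uses an alignment. The positive half needs only $k$-mer counts, with $k$ growing arbitrarily slowly. Two genomes farther apart than $d^*$ are contiguous to independent ones, and their $k$-mer counts are asymptotically sufficient. Thus any positive rate of inversions places a finite horizon on consistent inference, and $k$-mer methods reach it exactly.
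\end{abstract}

\section{Introduction}

A basic guarantee of mathematical phylogenetics is that enough sequence data will reveal the true tree. Under standard substitution models this holds for every binary tree with positive, finite edge lengths~\cite{Cha96,Ste16}. Long branches increase the amount of data required, but never make it infinite. The guarantee presupposes that homologous sites are known. In whole genomes they are not, because rearrangements move sites far from their original positions.

This is a main motivation for alignment-free methods, and in particular for those based on the counts of $k$-mers, the substrings of length $k$. A rearrangement changes only the few $k$-mers that cross its breakpoints. It is natural to ask what this robustness costs. Fan, Legried and Roch~\cite{FLR20} proved that, under the two-state symmetric substitution model, no estimator based on whole-sequence $k$-mer counts with fixed $k$ is consistent. In their model the sequences are already aligned, so the failure comes from discarding information that other methods can use. Their result does not say what is possible, with $k$-mers or without them, once rearrangements do occur.

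In this paper, we answer that question for the random inversion model combined with any reversible, strand-symmetric substitution model. With the rates per site fixed and the genome length tending to infinity, we show that:
\begin{quote}
\begin{center}
\emph{there is an explicit finite distance $d^*$ such that $k$-mer counts consistently recover all trees of diameter at most $d^*$, while for any larger diameter bound no method is consistent, even with access to the complete genomes.}
\end{center}
\end{quote}
We call $d^*$ the \emph{horizon}. Under the Jukes--Cantor model it is about $2.4$ substitutions per site if there is one breakpoint per $10^3$ substitutions, and about $4.0$ if there is one per $10^5$. Beyond the horizon the tree is still determined by the law of the data, and two genomes still share a positive fraction of their ancestral adjacencies. Nevertheless, no test with vanishing error can even decide whether they are related.

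The main work is the impossibility proof. A direct second moment computation fails short of the horizon because of histories with very few inversions. We instead count the slow eigenfunctions of the genome process, and remove the fast ones by an entropy argument.

\paragraph{Related work}
Consistent alignment-free methods are known for substitutions together with insertions and deletions~\cite{DR13,GZ19}. They compare blocks at corresponding positions of the sequences, and so do not apply after rearrangements. Allman, Rhodes and Sullivant~\cite{ARS17} computed second moments of $k$-mer counts under substitutions alone. The $k$-th power of the trace of the transition matrix, which governs our threshold, already appears in their formula. Our estimator is a weighted relative of the centered $D_2$ statistics~\cite{RCSW09} and of spaced-word statistics~\cite{LBH14}.

Random breakage models go back to~\cite{NT84}. Distance estimation and mixing for random inversions have been studied with \emph{labeled} genes, that is, with homology given~\cite{WW01,Dur03,BD06,CCM06}. Here homology must be inferred from the letters. This brings the problem closer to testing correlation under a hidden permutation, as in the broken sample problem~\cite{BH05} and for unlabeled random graphs, where the growth rate of the number of trees sets a threshold for subgraph counting~\cite{MWXY24}. Words play the role of those trees here. Cutting and shuffling a string has also been studied as a coding problem~\cite{SV21}. We know of no earlier information-theoretic threshold for phylogeny estimation from rearranged, unannotated sequences.

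\paragraph{Organization}
Section~\ref{S:Result} gives the model, the results and an outline of the argument. Section~\ref{S:Proof} contains the proofs, and Section~\ref{S:Conclude} lists open problems. A general lemma on contiguity is proved in the appendix.

\section{Definitions and main results}\label{S:Result}

\paragraph{Genomes and $k$-mers.}
Fix an alphabet $\Sigma$ of size $q\ge2$ with an involution $c\mapsto\bar c$. For DNA this is base complementation; the identity map is also allowed. The reverse complement of $c_1\cdots c_l$ is $\bar c_l\cdots\bar c_1$. A \emph{genome} of length $m$ is a word in $\Sigma^m$ written on a circle, up to rotation and reverse complementation. The $m$ gaps between consecutive sites are its \emph{bonds}. A \emph{window} of length $k\le m$ is a run of $k$ consecutive sites together with a direction, so there are $2m$ of them. We write $X_I$ for the word read along the window $I$ of a genome $X$, complemented if the direction is backward.

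\begin{definition}
The \textbf{$k$-mer counts} of $X$ are the numbers
\[
f_X(v)=\#\{I: X_I=v\},\qquad v\in\Sigma^k.
\]
\end{definition}
They determine the $k'$-mer counts for all $k'\le k$.

\paragraph{Probabilistic model of genome evolution.}
Let $Q$ be an irreducible rate matrix on $\Sigma$ that is reversible with respect to a distribution $\pi$ and is strand-symmetric, meaning $Q(\bar b,\bar c)=Q(b,c)$. The two-state symmetric (CFN), Jukes--Cantor and Kimura models are examples. Fix $\rho>0$. A genome evolves in continuous time by two mechanisms.
\begin{enumerate}
\item The letters evolve independently according to $Q$.
\item Each unordered pair of distinct bonds is selected at rate $\rho/(m-1)$, and an arc between the two bonds is replaced by its reverse complement. Either arc gives the same genome.
\end{enumerate}
Each bond is thus broken at rate $\rho$. The process is reversible with respect to the law $\mu$ of a genome with i.i.d.\ letters drawn from $\pi$.

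Given a metric tree $T$ with $n$ labeled leaves, we draw a genome from $\mu$ at a root and run the process along the edges, independently after each branching. We write $\cL^T_m$ for the joint law of the \emph{complete genomes} at the leaves. By reversibility it does not depend on the position of the root. All limits are taken as $m\to\infty$ with $T$, $Q$ and $\rho$ fixed, and estimators may use $Q$ and $\rho$. An estimator is \emph{consistent} on a class of trees if, for each tree in the class, it returns the correct topology with probability tending to $1$.

\paragraph{The horizon.}
Let $0=\lambda_0<\lambda_1\le\dots\le\lambda_{q-1}$ be the eigenvalues of $-Q$, and put
\[
Z(t)=\operatorname{tr}e^{tQ}=\sum_{i=0}^{q-1}e^{-\lambda_it}.
\]

\begin{definition}
The \textbf{horizon} is the unique $d^*\in(0,\infty)$ with
\begin{equation}\label{eq:horizon}
Z(2d^*)=e^{2\rho d^*}.
\end{equation}
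\end{definition}
For the CFN model with flip rate $1$, the equation is $1+e^{-4d^*}=e^{2\rho d^*}$. In general, $d^*\sim\log(1/\rho)/(2\lambda_1)$ as $\rho\to0$.

Let $\mathcal T_n(D)$ be the class of unrooted binary trees with $n$ labeled leaves, positive edge lengths and diameter at most $D$. Our main result is the following.

\begin{theorem}[Sharp threshold]\label{T:main}
Fix $n\ge4$ and $D>0$.
\begin{enumerate}
\item[(a)] If $D\le d^*$, then for every sequence $k_m\to\infty$ with $k_m\le m$ there is an estimator, depending only on the $k_m$-mer counts at the leaves, that is consistent on $\mathcal T_n(D)$.
\item[(b)] If $D>d^*$, then there are $T_1,T_2\in\mathcal T_n(D)$ with different topologies such that
\[
\limsup_{m\to\infty}\|\cL^{T_1}_m-\cL^{T_2}_m\|_\tv<1.
\]
In particular, no estimator is consistent on $\mathcal T_n(D)$.
\end{enumerate}
\end{theorem}

Each half follows from a more informative statement. We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum.

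\begin{theorem}[Inside the horizon]\label{T:inside}
Let $k_m\to\infty$ with $k_m\le m$. There is a function $\widehat d$ of the $k_m$-mer counts of two genomes such that, for genomes at any fixed distance $d$, we have $\widehat d\to d\wedge d^*$ in probability. It can be evaluated from the genomes with $m^{1+o(1)}$ arithmetic operations.
\end{theorem}

Two sequences of laws are \emph{mutually contiguous} if every sequence of events whose probability tends to $0$ under one of them also has probability tending to $0$ under the other. Their total variation distance then has upper limit less than $1$. For an integer $r\ge2$, let
\[
s_r=\min\bigl\{s\ge0:\ \|e^{sQ}h\|_{L^r(\pi)}\le\|h\|_{L^2(\pi)}\text{ for all }h:\Sigma\to\mathbb R\bigr\}.
\]
This hypercontractivity time does not depend on $\rho$, and $s_2=0$. It is finite, it equals $\frac14\log(r-1)$ for the CFN model, and the defining inequality extends to any number of independent sites; see~\cite{DS96}.

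We say that $T$ has \emph{$r$ stems of length $\ell$} if it is the union of a connected central part containing no leaf, $r$ unbranched paths of length $\ell$ leading away from that part, and a subtree at the far end of each path. We call these subtrees \emph{clades}. The central part and the clades may be single points. In particular, an edge of length $2\ell$ forms two stems of length $\ell$.

\begin{theorem}[Beyond the horizon]\label{T:beyond}
Suppose $T$ has $r\ge2$ stems of length $\ell>d^*/2+s_r$. For $r=2$ this says only that some edge is longer than $d^*$.
\begin{enumerate}
\item[(a)] $\cL^T_m$ is mutually contiguous with the product of its marginals on the $r$ clades.
\item[(b)] Suppose each clade is a single leaf. Let $\cL^T_{m,k}$ be the law obtained by independently resampling each leaf genome from $\mu$ conditioned on its $k$-mer counts. Then
\[
\lim_{k\to\infty}\limsup_{m\to\infty}\|\cL^T_m-\cL^T_{m,k}\|_\tv=0.
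\]
\end{enumerate}
\end{theorem}

The resampling in (b) is a uniform $k$-mer-preserving shuffle, and it does not use the tree. So in this regime any method can be imitated, to any prescribed accuracy, from $k$-mer counts with a \emph{fixed} $k$.

Under a molecular clock we obtain the threshold up to an additive constant independent of $\rho$.

\begin{corollary}[Molecular clock]\label{C:clock}
Consider rooted binary ultrametric trees with $n\ge3$ leaves, positive edge lengths and height at most $h$. Their rooted topology can be consistently estimated if $h\le d^*/2$, and cannot if $h>d^*/2+s_3$.
\end{corollary}

\medskip
\noindent{\bf Proof sketch.}
A product of eigenfunctions of $Q$ along a window, summed over all windows, decays at the rate at which its letters mutate and its bonds break. The squared correlations at distance $d$ of all such statistics of length $k$ add up to roughly $(e^{-2\rho d}Z(2d))^k$. This explains~\eqref{eq:horizon}. We must show that no other statistic does better.

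The $\chi^2$-divergence from independence cannot show this directly. There is no inversion during time $2d$ with probability $e^{-\rho dm}$, which makes the divergence grow exponentially as soon as $Z(2d)>e^{\rho d}$. We proceed in four steps.
\begin{enumerate}
\item \textit{Step 1 (Slow eigenfunctions):} A function orthogonal to all polynomials of degree less than $a$ in the bonds decays at rate almost $\rho a$, provided $a\le\delta m$ (Lemma~\ref{L:degree}). Since sites are unlabeled, there are few polynomials of each degree (Lemma~\ref{L:invariants}). Hence the slow eigenfunctions make a bounded contribution to the second moment (Lemma~\ref{L:trace}).
\item \textit{Step 2 (Loss of information):} After any positive time, a genome retains only $o(m)$ information about its ancestor (Lemma~\ref{L:info}).
\item \textit{Step 3 (Truncation):} Step 2 lets us truncate the transition density over a short time interval. The truncation suppresses the fast eigenfunctions and does not amplify the slow ones. This gives Theorem~\ref{T:beyond}.
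\item \textit{Step 4 (Estimation):} A weighted inner product of $k$-mer counts gives Theorem~\ref{T:inside}.
\end{enumerate}

\section{Proof}\label{S:Proof}

Throughout, $m$ is sufficiently large and constants do not depend on $m$.

\subsection{Labeled genomes}

An \emph{arrangement} of $p$ labeled pieces, each with two ends, is a perfect matching $M$ of the $2p$ ends that joins the pieces into one circle. The edges of $M$ are its bonds. The four ends of two bonds can be paired in two other ways, exactly one of which gives an arrangement. This is the inversion at those bonds. Write $M'$ for the result of a uniformly chosen inversion of $M$. The chain that performs each inversion at rate $1/(p-1)$ is reversible for the uniform law, with Dirichlet form
\[
\cE_p(f)=\frac p4\,\E\bigl(f(M')-f(M)\bigr)^2 .
\]

The \emph{relative position} of two pieces $i,j$ is the pair $(g,o)$, where $g\in\{1,\dots,p-1\}$ is the number of bonds met when going forward from $i$ to $j$, and $o=\pm1$ is the orientation of $j$ relative to $i$. It changes only if an inversion uses one bond from each arc between $i$ and $j$. If these are the $b$-th bond after $i$ and the $c$-th bond after $j$, the new state is $(b+c-1,-o)$. Counting the pairs $(b,c)$ shows that the relative position is a Markov chain with rates
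\begin{equation}\label{eq:two}
(g,o)\to(g',-o):\quad\frac{\Gamma(g,g')}{p-1},\qquad
\Gamma(g,g')=\min\{g,\,p-g,\,g',\,p-g'\}.
\end{equation}

A \emph{labeled genome} is a pair $(x,M)$, where $M$ is an arrangement of the $m$ sites and $x_i\in\Sigma$ is the letter read when site $i$ is crossed in its own forward direction. Let $G$ be the group that permutes the sites and flips them, complementing the letter of a flipped site. Genomes are exactly the $G$-orbits of labeled genomes. Our process is the image of a $G$-equivariant labeled process in which $x$ and $M$ evolve independently. We also write $\mu$ for its stationary law, the product of $\pi^{\otimes m}$ and the uniform law, and identify functions of genomes with $G$-invariant functions.

The generator is $-(\Hs+\rho\Hi)$, where $\Hs$ acts on $x$ and $\Hi$ acts on $M$. These two operators are self-adjoint and commute with each other and with $G$. We put
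\[
S_t=e^{-t\Hs},\qquad R_t=e^{-t\rho\Hi},\qquad P_t=S_tR_t,\qquad \cE(f)=\langle f,\Hi f\rangle .
\]
Thus $\cE(f)$ is the average over $x$ of $\cE_m(f(x,\cdot))$. Norms without a subscript are $L^2$ norms.

Reveal the bonds of $M$ in uniformly random order and let $F_l$ be the set of the first $l$. For a function $f(x,M)$, let $f_l=\E_\mu[f\mid x,F_l]$. The set $F_{m-p}$ joins the sites into $p$ paths, and given $F_{m-p}$ the matching $M$ is a uniform arrangement of these paths.

Finally, fix an orthonormal basis $\chi_0=1,\chi_1,\dots,\chi_{q-1}$ of $L^2(\pi)$ with $Q\chi_i=-\lambda_i\chi_i$. By strand symmetry we may take each $\chi_i$ to be even or odd under complementation. A \emph{pattern} is a nonempty word $\alpha$ over $\{0,\dots,q-1\}$. For $v\in\Sigma^{|\alpha|}$ we set
\[
\chi_\alpha(v)=\prod_i\chi_{\alpha_i}(v_i),\qquad\lambda(\alpha)=\sum_i\lambda_{\alpha_i}.
\]

\subsection{Counting slow eigenfunctions}

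\subsubsection{A Poincar\'e inequality}

We need the spectral gap of the inversion chain with its sharp constant. The induction below is of the kind used by Chung and Tobin~\cite{CT17} for unsigned reversals, where the matrix $\Gamma$ also appears; see also~\cite{CRT20}.

\begin{lemma}[Spectral gap]\label{L:gap}
For $p\ge2$ we have $\cE_p(f)\ge\Var f$. Consequently, for every function $f(x,M)$ and $2\le p\le m$,
\begin{equation}\label{eq:block}
\cE(f)\ge\frac mp\,\|f-f_{m-p}\|^2=\frac mp\bigl(\|f\|^2-\|f_{m-p}\|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
A uniform pair among the unrevealed bonds is a uniform pair of bonds. Therefore, for $f$ defined on arrangements of $p'\ge p$ pieces,
\begin{equation}\label{eq:restrict}
\cE_{p'}(f)=\frac{p'}p\,\E\,\cE_p\bigl(f|_{F_{p'-p}}\bigr),
\end{equation}
where $f|_F$ is the restriction to arrangements containing $F$. So the first claim implies the second.

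For $p=2$ there are two states and the gap is $2$. Let $p\ge3$, and let $\mathcal W$ be the span of all functions of the relative position of two pieces. By~\eqref{eq:two}, $\mathcal W$ is invariant under the generator, and hence so is $\mathcal W^\perp$. The indicator of any bond lies in $\mathcal W$. Thus $f\in\mathcal W^\perp$ has mean zero given $F_1$, and~\eqref{eq:restrict} with the induction hypothesis gives $\cE_p(f)\ge\|f\|^2$.

It remains to check that the chain~\eqref{eq:two} has gap at least $1$. On functions even in $o$, it acts as a symmetric chain on $p-1$ states with all rates at least $1/(p-1)$, whose gap is at least $1$. On odd functions, minus the generator is
\[
\frac1{p-1}\Bigl(\operatorname{diag}\bigl(g(p-g)\bigr)+\Gamma\Bigr).
\]
Here $g(p-g)\ge p-1$, and $\Gamma$ is positive semidefinite because it has the form $v_g\wedge v_{g'}$ with $v\ge0$. So these eigenvalues are also at least $1$.
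\end{proof}

\subsubsection{Degree and decay rate}

Let $V_a$ be the span of the functions $\varphi(x)\ind\{F\subset M\}$, where $\varphi$ is arbitrary and $F$ is a set of at most $a$ bonds. We will show that the gap on $V_{a-1}^\perp$ is almost $a$.

\begin{lemma}[Two bonds]\label{L:local}
Let $(e,e')$ be a uniform ordered pair of distinct bonds in a uniform arrangement of $p\ge3$ pieces. For every real function $h$ on bonds,
\[
\E\,h(e)h(e')\le(1-\gamma_p)\bigl(\E h(e)\bigr)^2+\gamma_p\,\E h(e)^2,\qquad\gamma_p=\frac1{(p-1)(p-2)}.
\]
\end{lemma}

\begin{proof}
The bond $e$ is uniform among the $2p(p-1)$ possible bonds, and we may assume $\sum_eh(e)=0$. Let $e^\circ$ be the bond joining the other ends of the two pieces that $e$ joins. Given $e$, the bond $e'$ is uniform among the $2(p-1)(p-2)$ bonds that share no end with $e$ and differ from $e^\circ$. Summing over these compatible pairs, with $y$ ranging over ends,
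\[
\sum_{(e,e')}h(e)h(e')=-\sum_y\Bigl(\sum_{e\ni y}h(e)\Bigr)^2+\sum_eh(e)^2-\sum_eh(e)h(e^\circ)\le2\sum_eh(e)^2.
\]
Dividing by the number of pairs gives the claim.
\end{proof}

The recursion in the next proof is the local-to-global argument of Kaufman and Oppenheim~\cite{KO20} and Alev and Lau~\cite{AL20}.

\begin{lemma}[Decay at high degree]\label{L:degree}
Let $a\ge1$ and $f\perp V_{a-1}$.
\begin{enumerate}
\item[(i)] For $2\le p\le m-a+1$,
\[
\|f_{m-p}\|^2\le\exp\Bigl(-\frac am(p-2-\log p)\Bigr)\|f\|^2.
\]
\item[(ii)] For each $\varepsilon\in(0,1)$ there is $\delta_0>0$, depending only on $\varepsilon$, such that $\cE(f)\ge(1-\varepsilon)a\|f\|^2$ whenever $a\le\delta_0m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_l=\|f_{l-1}\|^2/\|f_l\|^2$, with $\theta_l=0$ if $f_{l-1}=0$. Since $f_{a-1}=0$, we have $\theta_a=0$. Let $a<l\le m-1$ and suppose $f_{l-1}\ne0$. Put $h=\E[f_{l-1}\mid x,F_l]$, the average of $f_{l-1}$ over the $l$ ways to delete a bond from $F_l$. Then $\|f_{l-1}\|^2=\langle f_l,h\rangle\le\|f_l\|\|h\|$, so
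\[
\theta_l\le\|h\|^2/\|f_{l-1}\|^2.
\]
Expand $\|h\|^2$ using two independently deleted bonds. They coincide with probability $1/l$. Otherwise, condition on $x$ and the other $l-2$ bonds and apply Lemma~\ref{L:local}. With $\gamma=\gamma_{m-l+2}$ this yields
\[
\|h\|^2\le\frac1l\|f_{l-1}\|^2+\frac{l-1}l\Bigl((1-\gamma)\|f_{l-2}\|^2+\gamma\|f_{l-1}\|^2\Bigr).
\]
The two displays give $l(1-\theta_l)\ge(1-\gamma)(l-1)(1-\theta_{l-1})$. If instead $f_{l-1}=0$, then $l(1-\theta_l)=l\ge a$. By induction, for $a\le l\le m-1$,
\[
l(1-\theta_l)\ge a\prod_{j\ge m-l+2}(1-\gamma_j)\ge a\Bigl(1-\frac1{m-l}\Bigr).
\]
Hence $\theta_l\le\exp\bigl(-\frac am(1-\frac1{m-l})\bigr)$. Multiplying over $m-p<l<m$ proves (i).

For (ii), fix $p$ so large that $\beta=(p-2-\log p)/p\ge1-\varepsilon/2$, and take $\delta_0=\varepsilon/(2p)$. By~\eqref{eq:block} and (i),
\[
\cE(f)\ge\frac mp\bigl(1-e^{-\beta pa/m}\bigr)\|f\|^2\ge\beta a\Bigl(1-\frac{pa}{2m}\Bigr)\|f\|^2\ge(1-\varepsilon)a\|f\|^2.\qedhere
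\]
\end{proof}

\subsubsection{Invariant polynomials}

Let $\ba=\{\alpha^1,\dots,\alpha^j\}$ be a finite, possibly empty, multiset of patterns, none of which is the one-letter pattern $0$. Put $b(\ba)=\sum_i(|\alpha^i|-1)$ and $\lambda(\ba)=\sum_i\lambda(\alpha^i)$. Define
\[
\Phi_{\ba}(X)=\sum_{I_1,\dots,I_j}\ \prod_{i=1}^j\chi_{\alpha^i}(X_{I_i}),
\]
where the sum is over pairwise disjoint windows of lengths $|\alpha^1|,\dots,|\alpha^j|$. Since the windows are disjoint, $\Hs\Phi_{\ba}=\lambda(\ba)\Phi_{\ba}$.

\begin{lemma}[Invariants]\label{L:invariants}
Let $0\le a<m$. Every $G$-invariant element of $V_a$ is a linear combination of the $\Phi_{\ba}$ with $b(\ba)\le a$, and is a function of the $(a+1)$-mer counts.
\end{lemma}

\begin{proof}
The space $V_a$ is spanned by the functions $\ind\{F\subset M\}\prod_{i=1}^m\chi_{j_i}(x_i)$ with $|F|\le a$. We may assume that $F$ joins the sites into paths, as the function vanishes otherwise. The indices $j_i$ spell a pattern along each path. Averaging over $G$ amounts to summing over all placements of these paths as disjoint windows. Isolated sites with index $0$ contribute only a constant factor. The average is therefore a multiple of some $\Phi_{\ba}$ with $b(\ba)=|F|$.

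For words $v_1,\dots,v_j$ over $\Sigma$ with $\sum_i(|v_i|-1)\le a$, let $N(v_1,\dots,v_j)$ count the tuples of disjoint windows that read these words. Each $\Phi_{\ba}$ above is a linear combination of such counts. The product $\prod_if_X(v_i)$ counts the tuples without the requirement of disjointness. Group these tuples by the way they overlap, and merge overlapping windows. Merging reduces the number of windows and does not increase the total number of bonds. Thus $\prod_if_X(v_i)-N(v_1,\dots,v_j)$ is a fixed linear combination of counts of the same kind with fewer words. Induction on $j$ finishes the proof.
\end{proof}

Let $(\phi_i)$ be an orthonormal basis of the $G$-invariant functions with $\Hs\phi_i=\sigma_i\phi_i$ and $\Hi\phi_i=\tau_i\phi_i$.

\begin{lemma}[Slow part of the trace]\label{L:trace}
For every $t>2d^*$ there are $\delta>0$ and $C<\infty$ such that
\[
\sum_{i:\,\tau_i\le\delta m}e^{-t(\sigma_i+\rho\tau_i)}\le C.
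\]
\end{lemma}

\begin{proof}
By~\eqref{eq:horizon}, $e^{-\rho t}Z(t)<1$. Choose $\varepsilon\in(0,1/2)$ such that $u=e^{-(1-\varepsilon)\rho t}$ satisfies $uZ(t)<1$. Take $\delta=\delta_0/4$, with $\delta_0$ from Lemma~\ref{L:degree}, and let $a_i=\lfloor\tau_i/(1-\varepsilon)\rfloor$. Each index in the sum has $a_i+1\le\delta_0m$.

Fix $\sigma$ and $a$ with $a+1\le\delta_0m$. A nonzero $f$ in the span of $\{\phi_i:\sigma_i=\sigma,\ a_i=a\}$ has $\cE(f)<(1-\varepsilon)(a+1)\|f\|^2$. By Lemma~\ref{L:degree}(ii), orthogonal projection onto $V_a$ is injective on this span. The projection commutes with $G$ and with $\Hs$. By Lemma~\ref{L:invariants}, the dimension of the span is therefore at most the number of multisets $\ba$ with $b(\ba)\le a$ and $\lambda(\ba)=\sigma$. It follows that the sum is at most
\[
\sum_{\ba}e^{-t\lambda(\ba)}\sum_{a\ge b(\ba)}u^a=\frac1{1-u}\prod_{\alpha}\frac1{1-u^{|\alpha|-1}e^{-t\lambda(\alpha)}},
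\]
where the product is over all patterns except the one-letter pattern $0$. Each weight $u^{|\alpha|-1}e^{-t\lambda(\alpha)}$ is less than $1$, and their sum is at most $\sum_{k\ge1}u^{k-1}Z(t)^k<\infty$. So the product converges.
\end{proof}

\subsection{Loss of information in a short time}

For a law $\nu$ on labeled genomes, let $\nu_l$ be the law of $(x,F_l)$. If $\nu$ has full support, let
\[
\cI(\nu)=\E_\nu\log\frac{\nu(x,M)}{\nu(x,M')}\ \ge0
\]
be its entropy production per inversion. We write $\KL$ for relative entropy. The next lemma reveals one bond at a time, in the spirit of the martingale method of~\cite{GQ03}.

\begin{lemma}[Entropy of the last bonds]\label{L:entropy}
For $1\le p\le m$,
\[
\KL(\nu\|\mu)\le\KL(\nu_{m-p}\|\mu_{m-p})+p\bigl(\cI(\nu)+\log2\bigr).
\]
\end{lemma}

\begin{proof}
We bound the increase of $\KL(\nu_l\|\mu_l)$ when one more bond is revealed. Suppose that $F$ has been revealed and $j$ bonds remain. For $j=1$ the increase is zero, so let $j\ge2$. Reveal the next bond by choosing a uniform unmatched end $y$ and then its partner $z$ in $M$. Given $(x,F,y)$, let $\zeta$ be the law of $z$ under $\nu$. Under $\mu$, it is the uniform law $\omega$ on the $2(j-1)$ unmatched ends of the other paths. By the chain rule, the increase equals $\E\,\KL(\zeta\|\omega)$.

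Let $M'$ be the inversion of $M$ at $\{y,z\}$ and at a uniformly chosen other unrevealed bond. Given $(x,M)$, this is a uniform inversion. The probability of an admissible tuple $(x,F,y,M,M')$ is $\nu(x,M)$ times a constant, and exchanging $M$ with $M'$ preserves admissibility. Hence $\cI(\nu)$ is the relative entropy of the law of this tuple with respect to its image under the exchange.

Let $z'$ be the partner of $y$ in $M'$, let $J$ be the law of $(z,z')$ given $(x,F,y)$, and put $J^{\mathsf T}(z,z')=J(z',z)$. The data processing inequality gives $\cI(\nu)\ge\E\,\KL(J\|J^{\mathsf T})$. For fixed $M$, the $j-1$ choices of the second bond lead to distinct values of $z'$. Therefore $J\le2\,\zeta\otimes\omega$, that is, $J^{\mathsf T}\le2\,\omega\otimes\zeta$. Consequently
\[
\KL(J\|J^{\mathsf T})\ge\KL(J\|\omega\otimes\zeta)-\log2\ge\KL(\zeta\|\omega)-\log2.
\]
Sum over the last $p$ steps.
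\end{proof}

\begin{lemma}[Sublinear information]\label{L:info}
Let $(X_t)$ be the stationary genome process. For every $\eta>0$, the mutual information $I(X_0;X_\eta)$ is $o(m)$.
\end{lemma}

\begin{proof}
Run the labeled process in stationarity, and let $\nu^t$ be the law of its state at time $t$ given the genome $X_0$. This law is $G$-invariant and has full support for $t>0$. In particular, $I_t:=I(X_0;X_t)=\E\,\KL(\nu^t\|\mu)$. Inversions occur at total rate $\rho m/2$, and substitutions can only decrease relative entropy. Hence $-I_t'\ge\frac{\rho m}2\E\,\cI(\nu^t)$. As $I_0\le m\log q$,
\begin{equation}\label{eq:production}
\int_0^\eta\E\,\cI(\nu^t)\,dt\le\frac{2\log q}\rho.
\end{equation}

Fix $\xi\in(0,1)$ and let $p=\lceil\xi m\rceil$. The quantity $\E\,\KL(\nu^t_{m-p}\|\mu_{m-p})$ is the mutual information between $X_0$ and the pair $(x,F_{m-p})$ at time $t$. By $G$-invariance it is at most the Shannon entropy $H_m$ of the orbit of this pair, which does not depend on $t$. The orbit is the multiset of the words on the $p$ paths, each up to reverse complementation.

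We claim that $H_m=o(m)$. Fix an integer $w$. The multiplicities of the words of length at most $w$ have entropy $O(\log m)$. Let $N$ be the number of sites on longer paths. Such a site belongs to one of $w+1$ runs of $w$ consecutive bonds that lies in $F_{m-p}$, so $\E N\le m(w+1)(1-\xi)^w$. Given $N$, there are at most $(2q)^N$ possible lists of long words. Therefore
\[
\limsup_{m\to\infty}H_m/m\le(w+1)(1-\xi)^w\log(2q),
\]
and letting $w\to\infty$ proves the claim.

Now apply Lemma~\ref{L:entropy} to $\nu^t$, average over $t\in(0,\eta)$, and use~\eqref{eq:production}. Since $I_t$ is nonincreasing,
\[
I_\eta\le o(m)+\lceil\xi m\rceil\Bigl(\frac{2\log q}{\rho\eta}+\log2\Bigr).
\]
This proves the lemma because $\xi$ is arbitrary.
\end{proof}

\subsection{Beyond the horizon}

In this subsection operators act on functions of genomes. We write $K(X,Y)$ for the kernel of an operator $K$ with respect to $\mu$. Its Hilbert--Schmidt norm $\|K\|_\hs$ is the $L^2(\mu\otimes\mu)$ norm of this kernel.

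\subsubsection{A truncated second moment}

\begin{lemma}[Truncation]\label{L:truncate}
Let $d>d^*$ and $\eta>0$. There is a symmetric kernel $A$ with $0\le A\le P_\eta$ pointwise such that
\[
\E_{\mu\otimes\mu}A\to1\qquad\text{and}\qquad\|AP_d\|_\hs=O(1).
\]
\end{lemma}

\begin{proof}
Take $\delta$ and $C$ from Lemma~\ref{L:trace} with $t=2d$. Put $\kappa=2d\rho\delta$ and
\[
A(X,Y)=P_\eta(X,Y)\,\ind\{P_\eta(X,Y)\le e^{\kappa m}\}.
\]
The variable $\log P_\eta(X_0,X_\eta)$ has mean $I(X_0;X_\eta)$. Its negative part has mean at most $1$, since $y\log(1/y)\le1$. By Markov's inequality and Lemma~\ref{L:info},
\[
1-\E_{\mu\otimes\mu}A=\P\bigl(\log P_\eta(X_0,X_\eta)>\kappa m\bigr)\to0.
\]
Clearly $\|A\|_\hs^2\le e^{\kappa m}$. Also $|Af|\le P_\eta|f|$, so $A$ has operator norm at most $1$. Use the operator norm for the slow eigenfunctions and the Hilbert--Schmidt norm for the others:
\[
\|AP_d\|_\hs^2=\sum_ie^{-2d(\sigma_i+\rho\tau_i)}\|A\phi_i\|^2\le C+e^{-\kappa m}\|A\|_\hs^2\le C+1.\qedhere
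\]
\end{proof}

\begin{lemma}[Several stems]\label{L:stems}
Let $X^1,\dots,X^r$ be genomes with marginal law $\mu$ and any joint law. Evolve them independently for a time $t>d^*/2+s_r$. The joint density $g$ of the results with respect to $\mu^{\otimes r}$ has a decomposition
\begin{equation}\label{eq:decomp}
g=g'+g'',\qquad g',g''\ge0,\qquad\|g'\|=O(1),\qquad\|g''\|_1\to0.
\end{equation}
\end{lemma}

\begin{proof}
Write $t=s+\eta+d/2$ with $s=s_r$, $\eta>0$ and $d>d^*$. Then $P_t=S_sP_\eta P_{d/2}R_s$. With $A$ from Lemma~\ref{L:truncate}, define
\[
K=S_sAP_{d/2}R_s,\qquad g'(Y^1,\dots,Y^r)=\E\prod_{i=1}^rK(X^i,Y^i).
\]
We have $0\le K\le P_t$ pointwise and $\E_{\mu\otimes\mu}K=\E_{\mu\otimes\mu}A$. So $g''=g-g'$ is nonnegative, and a union bound gives $\|g''\|_1\le r(1-\E_{\mu\otimes\mu}A)\to0$.

Let $(\widetilde X^i)_{i\le r}$ be an independent copy of $(X^i)_{i\le r}$. Each pair $(X^i,\widetilde X^i)$ has law $\mu\otimes\mu$. By H\"older's inequality,
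\[
\|g'\|^2=\E\prod_{i=1}^rKK^*(X^i,\widetilde X^i)\le\|KK^*\|_{L^r(\mu\otimes\mu)}^r.
\]
Now $KK^*=S_sBS_s$ with $B=AP_dR_{2s}A$. View the kernel of $B$ as a function of $2m$ independent letters. The kernel of $KK^*$ is obtained by applying $e^{sQ}$ to each of these letters. By hypercontractivity,
\[
\|KK^*\|_{L^r(\mu\otimes\mu)}\le\|B\|_\hs\le\|AP_d\|_\hs=O(1).\qedhere
\]
\end{proof}

\subsubsection{Contiguity and sufficiency}

Let $\Pi_k$ be conditional expectation under $\mu$ given the $k$-mer counts.

\begin{lemma}[Approximation by $k$-mers]\label{L:approx}
For $\eta>0$ and $k\ge2$,
\[
\limsup_{m\to\infty}\|P_\eta-\Pi_kP_\eta\|_{\mathrm{op}}\le\varepsilon_k:=(\rho\eta)^{-1/2}k^{-1/4}+e^{-\sqrt k/2}.
\]
\end{lemma}

\begin{proof}
Let $f=P_\eta\varphi$ with $\varphi$ invariant and $\|\varphi\|\le1$. Then $\|f\|\le1$ and $\cE(f)\le\sup_{\tau\ge0}\tau e^{-2\eta\rho\tau}\le1/(\rho\eta)$. Let $h$ be the component of $f$ orthogonal to $V_{k-1}$. By Lemma~\ref{L:invariants}, $f-h$ is a function of the $k$-mer counts, so $\|f-\Pi_kf\|\le\|h\|$. Take $p=\lceil m/\sqrt k\rceil$. By~\eqref{eq:block} and Lemma~\ref{L:degree}(i),
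\begin{align*}
\|h\|^2=\langle h,f\rangle&=\langle h,f-f_{m-p}\rangle+\langle h_{m-p},f_{m-p}\rangle\\
&\le\|h\|\Bigl(\sqrt{\frac p{m\rho\eta}}+\exp\Bigl(-\frac k{2m}(p-2-\log p)\Bigr)\Bigr).
\end{align*}
The expression in parentheses tends to $\varepsilon_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:beyond}]
Root $T$ in its central part and write $\ell=t+\eta$ with $t>d^*/2+s_r$ and $\eta>0$. By Lemma~\ref{L:stems}, the genomes at the far ends of the stems have joint density $L=P_\eta^{\otimes r}g$, where $g$ satisfies~\eqref{eq:decomp}.

By Lemma~\ref{L:gap}, the product of $r$ genome processes has spectral gap at least $\rho\wedge\lambda_1$. Lemma~\ref{L:nash} in the appendix shows that $L\mu^{\otimes r}$ and $\mu^{\otimes r}$ are mutually contiguous. Now run the process down the clades. Applying a common Markov kernel preserves contiguity, and the two resulting laws are $\cL^T_m$ and the product of its clade marginals. This proves (a).

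In (b), the laws $\cL^T_m$ and $\cL^T_{m,k}$ have densities $L$ and $\Pi_k^{\otimes r}L$. Replacing $P_\eta$ by $\Pi_kP_\eta$ one coordinate at a time,
\[
\|L-\Pi_k^{\otimes r}L\|_1\le r\,\|P_\eta-\Pi_kP_\eta\|_{\mathrm{op}}\,\|g'\|+2\|g''\|_1.
\]
By Lemma~\ref{L:approx} the upper limit is $O(\varepsilon_k)$, which tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{Inside the horizon}

Put $k=k_m\wedge\lfloor\sqrt{\log m}\rfloor$, so that $k\to\infty$ and $e^{O(k)}=m^{o(1)}$. Let $\mathcal A$ be the set of patterns of length $k$ that have nonzero first and last entries and strictly precede their reversal in lexicographic order. For two genomes $X,Y$, define
\[
W_\alpha(X)=\frac1{\sqrt{2m}}\sum_{v\in\Sigma^k}f_X(v)\chi_\alpha(v),\qquad
U=\sum_{\alpha\in\mathcal A}e^{-d^*\lambda(\alpha)}\,W_\alpha(X)W_\alpha(Y).
\]
Let $z_k(t)=\sum_{\alpha\in\mathcal A}e^{-t\lambda(\alpha)}$. The patterns with nonzero ends have total weight $(Z(t)-1)^2Z(t)^{k-2}$, and palindromes have weight at most $Z(t)Z(2t)^{k/2}$. Since $Z(2t)<Z(t)^2$,
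\begin{equation}\label{eq:zk}
z_k(t)\le Z(t)^k\qquad\text{and}\qquad k^{-1}\log z_k(t)\to\log Z(t).
\end{equation}

\begin{lemma}[Concentration]\label{L:U}
If $X$ and $Y$ are at distance $d$, then
\[
U=e^{-\rho d(k-1)}z_k(d+d^*)+O_\P\bigl(e^{\rho d^*k}\bigr).
\]
\end{lemma}

\begin{proof}
Use the labeled process and condition on the history $\mathcal H$ of the arrangement. The pairs of letters at the $m$ sites are then independent, and each $W_\alpha$ is centered. Call a site of a window \emph{marked} if the pattern has a nonzero entry there. A product of two window terms has mean zero unless their marked sites coincide. The end sites of a window are marked, and for $m\ge2k$ the only windows of length $k$ in the same arrangement containing both of them are that window and its reversal. No element of $\mathcal A$ is the reversal of an element of $\mathcal A$. It follows that $(W_\alpha(X))_{\alpha\in\mathcal A}$ and $(W_\alpha(Y))_{\alpha\in\mathcal A}$ are orthonormal families. In particular, the matrix
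\[
\Theta_{\alpha\beta}=\E[W_\alpha(X)W_\beta(Y)\mid\mathcal H]
\]
has operator norm at most $1$.

\emph{Variance.} Let $c_\alpha=e^{-d^*\lambda(\alpha)}$, and let $\kappa_{\alpha\beta}$ be the conditional joint cumulant of $W_\alpha(X),W_\alpha(Y),W_\beta(X),W_\beta(Y)$. Then
\[
\Var(U\mid\mathcal H)=\sum_{\alpha,\beta}c_\alpha c_\beta\bigl(\ind\{\alpha=\beta\}+\Theta_{\alpha\beta}\Theta_{\beta\alpha}+\kappa_{\alpha\beta}\bigr).
\]
By Cauchy--Schwarz, the middle terms add up to at most $\sum_{\alpha,\beta}c_\alpha^2\Theta_{\alpha\beta}^2\le\sum_\alpha c_\alpha^2$. Four windows contribute to $\kappa_{\alpha\beta}$ only if they are connected through shared sites. A window meets at most $2k^2$ windows in each genome, so there are $O(mk^6)$ such quadruples. Each contributes at most $e^{O(k)}/m^2$ in absolute value. By~\eqref{eq:zk} and~\eqref{eq:horizon},
\begin{equation}\label{eq:var}
\Var(U\mid\mathcal H)\le2z_k(2d^*)+e^{O(k)}/m\le2e^{2\rho d^*k}+o(1).
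\end{equation}

\emph{Mean.} Call a window of $X$ \emph{intact} if none of its $k-1$ bonds is broken by time $d$. Let $N$ be the number of intact windows. Let $N'$ be the number of other windows of $X$ whose two end sites lie in a common window of length $k$ in $Y$. An intact window is correlated only with its own copy in $Y$, and the correlation is $e^{-d\lambda(\alpha)}$. A window counted by $N'$ is correlated with at most $2k$ windows of $Y$, and the remaining windows with none. Hence
\begin{equation}\label{eq:theta}
\Bigl|\Theta_{\alpha\alpha}-e^{-d\lambda(\alpha)}\frac N{2m}\Bigr|\le\frac{kN'}m.
\end{equation}

Any $j\le2k$ given bonds all survive with probability
\[
\exp\Bigl(-\rho d\Bigl(j-\frac{j(j-1)}{2(m-1)}\Bigr)\Bigr)=e^{-\rho dj}+O(k^2/m).
\]
Only a fraction $O(k/m)$ of the pairs of windows overlap. Therefore
\[
\E\bigl(N/(2m)-e^{-\rho d(k-1)}\bigr)^2=O(k^2/m).
\]
Suppose a window is counted by $N'$. Either the first inversion that breaks it has both bonds inside it, or the relative position of its end sites makes a jump. In the second case the last jump leads to a state with $g'\wedge(m-g')<k$. Inversions of the first kind have rate $O(k^2/m)$. By~\eqref{eq:two}, so do jumps into such states, from any starting state. Thus $\E N'=O(k^2)$.

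Multiplying~\eqref{eq:theta} by $c_\alpha\le1$ and summing over at most $q^k=m^{o(1)}$ patterns, we get
\[
\E[U\mid\mathcal H]=e^{-\rho d(k-1)}z_k(d+d^*)+o_\P(1).
\]
The lemma follows from~\eqref{eq:var} and Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inside}]
The function $\psi(d)=\log Z(d+d^*)-\rho d$ is continuous and strictly decreasing, and $\psi(d^*)=\rho d^*$ by~\eqref{eq:horizon}. Let $\widehat d$ be the point of $[0,d^*]$ at which $\psi$ is closest to $k^{-1}\log(U\vee1)$, computed by bisection to accuracy $1/k$.

If $d<d^*$, the main term in Lemma~\ref{L:U} is $e^{k(\psi(d)+o(1))}$ by~\eqref{eq:zk}, and it dominates the error. So $\widehat d\to d$ in probability. If $d\ge d^*$, then $U=O_\P(e^{k\psi(d^*)})$, and so $\widehat d\to d^*$. Counting the $k$-mers takes $O(mk)$ operations and evaluating $U$ takes $e^{O(k)}$ more.
\end{proof}

\subsection{Final step: the trees}

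\begin{proof}[Proof of Theorem~\ref{T:main}]
If $D\le d^*$, Theorem~\ref{T:inside} estimates all distances between leaves consistently. Internal edges have positive length, so the four-point method recovers every quartet, and hence the topology, with probability tending to $1$; see~\cite{Ste16}.

Let $D>d^*$ and choose $0<\varepsilon<D-d^*$. Take a binary tree $T_0$ on the first $n-1$ leaves with diameter less than $\varepsilon$. Form $T_1$ and $T_2$ by attaching leaf $n$, with an edge of length $D-\varepsilon>d^*$, to the midpoints of two different edges of $T_0$. Both trees lie in $\mathcal T_n(D)$, and their topologies differ. By Theorem~\ref{T:beyond}(a) with $r=2$, both $\cL^{T_1}_m$ and $\cL^{T_2}_m$ are mutually contiguous with $\cL^{T_0}_m\otimes\mu$, and hence with each other.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:clock}]
If $2h\le d^*$, Theorem~\ref{T:inside} identifies the closest pair in every triple of leaves with probability tending to $1$. These pairs determine the rooted topology.

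If $h>d^*/2+s_3$, choose $\varepsilon>0$ with $h-2\varepsilon>d^*/2+s_3$. Divide the leaves among three ultrametric trees of height less than $\varepsilon$. Join two of them at height $h-\varepsilon$ and add the third at height $h$. Each of the three resulting trees has three stems of length $h-2\varepsilon$, and the clade marginals do not depend on which pair is joined first. By Theorem~\ref{T:beyond}(a), the three laws are mutually contiguous.
\end{proof}

\section{Concluding remarks}\label{S:Conclude}

The theorem of~\cite{FLR20} shows that $k$-mer counts can lose information that an alignment provides. With inversions at a positive rate per site, the range of diameters on which consistency is possible is the same for $k$-mer counts as for complete genomes.

The negative results persist if one adds further rearrangements, such as block transpositions, whose rates are symmetric, do not depend on the letters and are invariant under relabeling. The proofs use the rearrangement rates only through lower bounds on the Dirichlet form and on the entropy production, and additional moves increase both.

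Several questions remain. Corollary~\ref{C:clock} leaves a gap of $s_3$, and we do not know when comparing three genomes at once can reach farther than comparing pairs. Theorem~\ref{T:main} concerns the worst case over a class of trees, and our negative results require long unbranched stems. It would be interesting to know whether dense taxon sampling can resolve arbitrarily old divergences, or whether there is a horizon that holds for every number of taxa. Finally, our model is neutral and homogeneous along the genome. We have not treated insertions and deletions, inversions of bounded length, or regions conserved by selection, and each of these may change the threshold.

\appendix

\section{An information-theoretic bound}

A truncated second moment gives contiguity in one direction. A spectral gap gives the other, by an argument that goes back to Nash~\cite{Nas58}.

\begin{lemma}[Mutual contiguity]\label{L:nash}
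For each $m$, let $(P_t)$ be the semigroup of a finite reversible Markov chain with stationary law $\mu$ and spectral gap at least $\gamma>0$. Let $g=g'+g''$ be a probability density with respect to $\mu$, where $g',g''\ge0$, $\|g'\|\le C$ and $\|g''\|_1\to0$. Suppose $\gamma$ and $C$ do not depend on $m$. Then for every fixed $\eta>0$, the laws $\nu=(P_\eta g)\mu$ and $\mu$ are mutually contiguous.
\end{lemma}

\begin{proof}
Each $g_t=P_tg$ has a decomposition with the same bounds. For any event $E$, Cauchy--Schwarz gives $\nu(E)\le C\sqrt{\mu(E)}+o(1)$. This is one direction.

For the other, take $m$ so large that $\E_\mu g'\ge1/2$. Then
\[
\tfrac12\le\E_\mu P_tg'\le\tfrac14+C\sqrt{\mu(g_t\ge1/4)},
\]
so $\mu(g_t\ge1/4)\ge c:=1/(16C^2)$. For $t>0$ the function $g_t$ is positive, and we put $y(t)=-\E_\mu\log g_t$. Let $\mathcal D$ be the Dirichlet form of the chain. The inequality $(\log a-\log b)^2\le(a-b)^2/(ab)$ and the spectral gap give
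\[
y'(t)=\mathcal D(g_t,1/g_t)\le-\mathcal D(\log g_t,\log g_t)\le-\gamma\Var_\mu(\log g_t)\le-c\gamma\bigl(y(t)-\log4\bigr)_+^2 .
\]
The last step uses that $\log g_t$ exceeds its mean by at least $y(t)-\log4$ on the event $\{g_t\ge1/4\}$. Whatever the initial value, this differential inequality implies
\[
\KL(\mu\|\nu)=y(\eta)\le\log4+\frac1{c\gamma\eta}.
\]
By data processing, $\mu(E)\log(1/\nu(E))\le\KL(\mu\|\nu)+\log2$ for every event $E$. Hence $\nu(E)\to0$ implies $\mu(E)\to0$.
\end{proof}

\end{document}
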